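\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\title[Minimal Lagrangian submanifolds with constant sectional curvature]
{Minimal Lagrangian submanifolds of the complex hyperquadric with constant sectional curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid in every dimension, of the theorem of Li, Ma, Van der Veken, Vrancken and Wang which classifies the minimal Lagrangian submanifolds of the complex hyperquadric with constant sectional curvature. We view the angle functions as points of the unit circle and apply the Jacobi identity to the shape operators. One cubic equation then replaces the case distinctions in dimensions at least four, and one divergence replaces the trigonometric elimination in dimension three.
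\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the complex hyperquadric
\[
Q^n=\{[z]\in\C P^{n+1}(4)\mid z_0^2+\cdots+z_{n+1}^2=0\}
\]
with its induced K\"ahler structure $(g,J)$. An immersion $f:M^n\to Q^n$ is \emph{Lagrangian} if $J$ carries its tangent spaces onto its normal spaces. Such immersions come from spherical geometry: a hypersurface $a:M^n\to S^{n+1}(1)$ with unit normal $b$ has the Lagrangian \emph{Gauss map} $[a+\ii\, b]$, and this map is minimal when $a$ has constant principal curvatures, see \cite{MO,Palmer}.

Ejiri \cite{Ejiri} determined the minimal Lagrangian submanifolds of constant sectional curvature in complex space forms, and Castro and Urbano \cite{CU} did so in $Q^2$, which is a product of two spheres. Li, Ma, Van der Veken, Vrancken and Wang introduced \emph{angle functions} on Lagrangian submanifolds of $Q^n$ and used them to settle all dimensions \cite[Theorem 1.2]{LMVVW}. Our purpose is to give a simpler proof of their result.

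\begin{theorem}\label{main}
Let $M^n$, $n\geq2$, be connected and let $f:M^n\to Q^n$ be a minimal Lagrangian immersion whose induced metric has constant sectional curvature $c$. Then one of the following holds:
\begin{itemize}
\item[(i)] $c=2$ and $f$ is the Gauss map of a part of a round sphere $S^n(r)\subset S^{n+1}(1)$;
\item[(ii)] $n=2$, $c=0$ and $f$ is the Gauss map of a part of a torus $S^1(r_1)\times S^1(r_2)\subset S^3(1)$;
\item[(iii)] $n=3$, $c=1/8$ and $f$ is the Gauss map of a part of a tube around the Veronese surface in $S^4(1)$.
\end{itemize}
\end{theorem}

No completeness is assumed. As usual, the conclusion refers to the lift of $f$ to the universal cover of $M^n$, so we take $M^n$ to be simply connected from now on.

The difficulty is to show that the angle functions are constant. The proof in \cite{LMVVW} starts from an identity obtained by differentiating the Codazzi equation, a method called the Tsinghua principle in \cite{LVWY}. It then quotes \cite{CU} for $n=2$, distinguishes three cases for $n=3$ and five for $n=4$, with long trigonometric eliminations in both dimensions, and gives a further argument for $n\geq5$. The complex hyperbolic quadric has been studied by similar methods in \cite{VW2}.

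We keep from \cite{LMVVW} the angle functions $\theta_j$, that identity, and the first reduction (Lemma \ref{lem:reduction}), and we prove all of these afresh. The simplification comes from three observations about the points $w_j=e^{2\ii\theta_j}$ of the unit circle.
\begin{itemize}
\item The identity requires no differentiation. It is the Jacobi identity for three shape operators.
\item For $n\geq4$, it says that the derivatives of the angles in a fixed direction are governed by one symmetric endomorphism $S$ of the plane. If $S$ is invertible, then $n-1$ ratios of the $w_j$ solve a cubic equation, and one differentiation gives $\det S=0$.
\item For $n=3$, it is a commutator equation, whose divergence forces all angles to depend on a single variable.
\end{itemize}
All degenerate configurations with $n \geq 3$ are handled together in Lemma \ref{lem:two}. For $n=2$ we include a brief version of the argument of \cite{CU}. Apart from standard submanifold theory, we quote only Cartan's description of the three hypersurfaces in Theorem \ref{main}, which is also used in \cite{LMVVW} and enters after the angles are known to be constant.

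Section 2 derives the structure equations from a horizontal lift. Section 3 relates constant angle functions to isoparametric hypersurfaces. Section 4 contains the proof of Theorem \ref{main}.

\section{Lagrangian submanifolds of the complex hyperquadric}

The formulas of this section are known, see \cite[Section 3]{LMVVW}. We derive them in the form that we need.

Write $\xi\cdot\eta=\sum\xi_k\eta_k$ for the complex bilinear product on $\C^{n+2}$. A Lagrangian immersion $f:M^n\to Q^n$ of a simply connected manifold has a horizontal lift $z:M^n\to S^{2n+3}(1)$ through the Hopf fibration \cite{Reckziegel}. Thus $f=[z]$, $z\cdot z=0$ and $dz\cdot\bar z=0$. Since $f$ is isometric and Lagrangian, the vectors $z,\bar z,dz(e_1),\ldots,dz(e_n)$ form a unitary basis of $\C^{n+2}$ for every orthonormal basis $\{e_j\}$ of a tangent space. Extend $g$ and $dz$ complex linearly, and define a symmetric endomorphism $U$ of $TM^n\otimes\C$ by
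\[
g(UX,Y)=-dz(X)\cdot dz(Y).
\]
Expanding in the unitary basis gives
\begin{equation}\label{hess}
d\bar z(X)=-dz(\bar UX),\qquad
(\nabla dz)(X,Y)=\ii\,dz(h_XY)-g(X,Y)z+g(UX,Y)\bar z .
\end{equation}
Here $Jh_XY$ is the second fundamental form of $f$, because $\bar z$ and $\ii\,\bar z$ project to normal vectors of $Q^n$. The real cubic form $g(h_XY,Z)$ is totally symmetric, as one sees by differentiating $\im(dz(Y)\cdot d\bar z(Z))=0$.

The first equation in \eqref{hess} shows that $U\bar U=\mathrm{Id}$. Hence the real symmetric operators $\re U$ and $\im U$ commute, and there is a real orthonormal basis with
\[
Ue_j=w_je_j,\qquad w_j=e^{2\ii\theta_j}.
\]
The $\theta_j$, defined modulo $\pi$, are the \emph{angle functions}. Let $M_0$ be the open dense set on which the number of distinct $w_j$ is locally constant. Near any point of $M_0$ we choose the $e_j$ and the $\theta_j$ smooth, with dual frame $\{\omega^j\}$. We put
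\[
\theta_{ij}=\theta_i-\theta_j,\qquad h_i=h_{e_i},\qquad h_{ijk}=g(h_ie_j,e_k),\qquad \omega_j^k=g(\nabla e_j,e_k).
\]
The endomorphisms $X\wedge Y$ and $X\odot Y$ send $Z$ to $g(Y,Z)X-g(X,Z)Y$ and $g(Y,Z)X+g(X,Z)Y$, respectively. The $(i,j)$-entry of an endomorphism $T$ is $g(Te_j,e_i)$.

\begin{proposition}\label{prop:structure}
Every Lagrangian immersion into $Q^n$ satisfies
\begin{align}
&\nabla_XU=\ii\,(h_XU+Uh_X),\label{nablaU}\\
&R(e_i,e_j)=[h_i,h_j]+2\cos^2\theta_{ij}\;e_i\wedge e_j,\label{gauss}\\
&(\nabla_{e_i}h)_{e_j}-(\nabla_{e_j}h)_{e_i}=\sin2\theta_{ji}\;e_i\odot e_j,\label{codazzi}
\end{align}
and, on $M_0$,
\begin{equation}\label{frame}
\grad\theta_j=h_je_j,\qquad \sin\theta_{jk}\;\omega_j^k(e_i)=\cos\theta_{jk}\;h_{ijk}\quad(j\neq k).
\end{equation}
\end{proposition}

\begin{proof}
Differentiating the definition of $U$ with the help of \eqref{hess} gives \eqref{nablaU}. Its $(j,k)$-entry reads
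\[
X(w_j)\delta_{jk}+(w_j-w_k)\,\omega_j^k(X)=\ii\,(w_j+w_k)\,g(h_Xe_j,e_k),
\]
which is \eqref{frame}. By \eqref{hess}, the component of $(\nabla_X\nabla dz)(Y,Z)$ orthogonal to $z$ and $\bar z$ is the image under $dz$ of
\[
\ii\,(\nabla_Xh)_YZ-h_Xh_YZ-g(Y,Z)X-g(UY,Z)\bar UX .
\]
By the Ricci identity, this expression minus the one with $X$ and $Y$ interchanged equals $-R(X,Y)Z$. For $X=e_i$ and $Y=e_j$, the real part is \eqref{gauss} and the imaginary part is \eqref{codazzi}.
\end{proof}

In particular, $f$ is minimal if and only if $\sum_jh_je_j=0$, that is, if and only if
\begin{equation}\label{minimal}
d\theta_1+\cdots+d\theta_n=0\quad\text{on }M_0.
\end{equation}

\section{Constant angle functions and hypersurfaces of $S^{n+1}(1)$}

The next statement is the part of \cite[Theorem 1.1]{LMVVW} that we need. See \cite{VW1} for non-constant angles.

\begin{proposition}\label{prop:iso}
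If the angle functions of $f$ are constant, then $f$ is the Gauss map of an immersion $a:M^n\to S^{n+1}(1)$ with constant principal curvatures. The number of distinct principal curvatures equals the number of distinct $w_j$.
\end{proposition}

\begin{proof}
Replacing $z$ by $e^{\ii t}z$ adds the constant $t$ to every angle, so we may assume that no $\sin\theta_j$ vanishes. By \eqref{hess}, the vectors $E_j=\ii\,e^{-\ii\theta_j}dz(e_j)$ are real. Writing $\sqrt2\,z=a+\ii\,b$, we see that $a,b,E_1,\ldots,E_n$ are orthonormal and that
\[
da(e_j)=\sqrt2\,\sin\theta_j\,E_j,\qquad db(e_j)=-\sqrt2\,\cos\theta_j\,E_j .
\]
So $a$ is an immersion with unit normal $b$ and principal curvatures $\cot\theta_j$.
\end{proof}

We will identify $a$ by means of the following classical result.

\begin{theorem}[Cartan \cite{C1,C2}, see also \cite{Cecil}]\label{cartan}
Consider a connected immersed hypersurface of $S^{n+1}(1)$ with constant principal curvatures. If these are all equal, its image is an open part of a round sphere. If they are mutually different, its image is an open part of a product of two circles when $n=2$, and of a tube around the Veronese surface when $n=3$.
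\end{theorem}

\section{Minimal Lagrangian submanifolds with constant sectional curvature}

Throughout this section, $f$ is minimal and $M^n$ has constant sectional curvature $c$. We regard $\C$ as a Euclidean plane with $\langle u,v\rangle=\re(u\bar v)$, and we will often use that three distinct points of a circle are not collinear. On $M_0$ we abbreviate
\[
p_{ik}=e_k(\theta_i)=h_{iik},
\]
so that $\sum_ip_{ik}=0$ for every $k$.

\subsection{General results}

The Gauss equation \eqref{gauss} becomes
\begin{equation}\label{comm}
[h_i,h_j]=\kappa_{ij}\;e_i\wedge e_j,\qquad \kappa_{ij}=c-2\cos^2\theta_{ij}=c-1-\langle w_i,w_j\rangle .
\end{equation}
For $i\neq j$, its $(i,j)$-entry is
\begin{equation}\label{sec}
c=2\cos^2\theta_{ij}+g(h_ie_i,h_je_j)-|h_ie_j|^2 .
\end{equation}
Applying \eqref{comm} to $e_i$, summing over $i$ and using minimality, we also get
\begin{equation}\label{ric}
\Big(\sum_ih_i^2\Big)e_j=\sum_{i\neq j}(2\cos^2\theta_{ij}-c)\,e_j .
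\end{equation}

The identities in the next lemma are equivalent to those of \cite[Lemma 5.1]{LMVVW}.

\begin{lemma}\label{lem:jacobi}
If $i,j,k$ are mutually different and $\ell\notin\{i,j\}$, then
\begin{align}
&\langle w_i-w_j,w_\ell\rangle\,h_{ijk}=0,\label{J1}\\
&\langle w_i-w_k,w_j\rangle\,h_{iik}=\langle w_j-w_k,w_i\rangle\,h_{jjk}.\label{J2}
\end{align}
\end{lemma}

\begin{proof}
A symmetric endomorphism $T$ satisfies $[T,X\wedge Y]=TX\odot Y-TY\odot X$. Insert \eqref{comm} into the Jacobi identity for $h_i,h_j,h_\ell$. Since $h_ie_j=h_je_i$ and $\kappa_{j\ell}-\kappa_{i\ell}=\langle w_i-w_j,w_\ell\rangle$, the result is
\[
\sum_{i,j,\ell}^{\mathrm{cyclic}}\langle w_i-w_j,w_\ell\rangle\;(h_ie_j)\odot e_\ell=0 .
\]
The $(k,\ell)$-entry gives \eqref{J1}. For $\ell=k$, the $(i,j)$-entry gives \eqref{J2}.
\end{proof}

\begin{lemma}\label{lem:reduction}
At every point of $M_0$ the following hold.
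\begin{itemize}
\item[(i)] If two of the $w_j$ coincide, then all of them coincide and $c=2$.
\item[(ii)] If the $w_j$ are mutually different and $h_{ijk}\neq0$ for three different indices, then $n=3$ and $w_1,w_2,w_3$ form an equilateral triangle.
\end{itemize}
In both cases the angle functions are constant near the point.
\end{lemma}

\begin{proof}
(i) Suppose that $w_1=w_2$ at the point, and hence near it. Then \eqref{frame} gives $h_1e_1=h_2e_2$ and $h_1e_2=0$, so $c\geq2$ by \eqref{sec}. As $\sum h_i^2$ is positive semi-definite, \eqref{ric} forces $c=2$ and $\cos^2\theta_{ij}=1$ for all $i,j$.

(ii) Suppose that $h_{123}\neq0$. If $n\geq4$, then by \eqref{J1} the unit vector $w_4$ is orthogonal to the independent vectors $w_1-w_2$ and $w_1-w_3$, which is impossible. So $n=3$, and \eqref{J1} gives $\langle w_1,w_2\rangle=\langle w_2,w_3\rangle=\langle w_3,w_1\rangle$.

In both cases the hypothesis persists near the point, so the differences $\theta_{ij}$ are constant there. By \eqref{minimal}, so are the $\theta_j$.
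\end{proof}

Call a non-empty connected open set $V\subset M_0$, equipped with a smooth choice of the $e_j$ and $\theta_j$, \emph{exceptional} if $d\theta_1,\ldots,d\theta_n$ have no common zero in $V$. Our aim is to show that no such set exists. By Lemma \ref{lem:reduction}, on an exceptional set the $w_j$ are mutually different and $h_{ijk}=0$ for mutually different indices. Thus, for $i\neq j$,
\begin{equation}\label{hol}
h_ie_j=p_{ij}e_i+p_{ji}e_j,\qquad \omega_i^j=\cot\theta_{ij}\,(p_{ij}\omega^i+p_{ji}\omega^j).
\end{equation}

\begin{lemma}\label{lem:two}
Let $n\geq3$ and let $V$ be exceptional. After shrinking $V$ and renumbering, $p_{21}p_{31}$ vanishes nowhere on $V$.
\end{lemma}

\begin{proof}
Otherwise $p_{ik}p_{jk}\equiv0$ on $V$ for all mutually different $i,j,k$. Since $p_{kk}=-\sum_{i\neq k}p_{ik}$, we may shrink $V$ and renumber so that $p_{21}$ has no zeros. Then $p_{\ell1}=0$ for all $\ell\geq3$, and \eqref{J2} gives
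\[
0=\langle w_2-w_1,w_\ell\rangle=2\sin\theta_{12}\,\sin(\theta_1+\theta_2-2\theta_\ell).
\]
Hence $d\theta_1+d\theta_2=2\,d\theta_\ell$ for all $\ell\geq3$, and both sides vanish by \eqref{minimal}. In particular $h_3e_3=0$, $p_{31}=0$ and $p_{13}^2=-p_{13}p_{23}=0$, so that $h_1e_3=0$. Now \eqref{sec} reads $c=2\cos^2\theta_{13}$. Therefore $\theta_1$ is constant, and so is $\theta_2$. This contradicts $p_{21}\neq0$.
\end{proof}

\subsection{Dimension $n=2$}

Following Castro and Urbano \cite[Theorem 2]{CU}, we use that both the squared gradient and the Laplacian of the angle are functions of the angle.

\begin{proposition}\label{prop:2}
There is no exceptional set if $n=2$.
\end{proposition}

\begin{proof}
On an exceptional set, $\phi=\theta_{12}$ satisfies $d\phi=2\,d\theta_1=-2\,d\theta_2\neq0$. After shrinking the set, we may assume that $\cos\phi\neq0$. With $L=\log|\sin\phi|$, equation \eqref{hol} says that $2\omega_1^2=e_2(L)\omega^1-e_1(L)\omega^2$. So \eqref{sec} and $d\omega_1^2=-c\,\omega^1\wedge\omega^2$ give
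\[
|\grad\phi|^2=4\cos^2\phi-2c,\qquad \Delta L=2c,
\]
where $\Delta=\dv\grad$. It follows that $\Delta\phi=2\sin2\phi+|\grad\phi|^2\cot\phi$.

Let a prime denote the derivative along $\nu=\grad\phi/|\grad\phi|$ and put $q=\dv\nu$. As $|\grad\phi|$ is a function of $\phi$, the integral curves of $\nu$ are geodesics, and the Riccati equation $q'+q^2+c=0$ holds. From $\phi'^2=4\cos^2\phi-2c$ and $\Delta\phi=\phi''+q\phi'$ we find
\[
\phi''=-2\sin2\phi,\qquad q=\frac{4\sin2\phi}{\phi'}+\phi'\cot\phi .
\]
Therefore
\[
0=q'+q^2+c=\frac{24\sin^22\phi}{\phi'^2}+24\cos^2\phi-8+3c
=\frac{(64-36c)\cos^2\phi+2c(8-3c)}{\phi'^2}.
\]
Since $\phi$ is not constant, both $64-36c$ and $c(8-3c)$ vanish, which is impossible.
\end{proof}

\subsection{Dimension $n=3$}

Here and in the next subsection, $\tau=\tr U=\sum_jw_j$.

\begin{proposition}\label{prop:3}
There is no exceptional set if $n=3$.
\end{proposition}

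\begin{proof}
Let $V$ be exceptional and let $\{i,j,k\}=\{1,2,3\}$. By \eqref{hol}, the $(i,k)$-entry of \eqref{comm} is
\begin{equation}\label{off}
p_{ij}p_{jk}+p_{ik}p_{kj}=p_{ij}p_{ik}.
\end{equation}

\emph{Step 1: $p_{ij}p_{ik}=0$.} Write $\bar\tau U=P+\ii N$ with $P$ and $N$ real. Both are diagonal in the frame $\{e_j\}$, and $P$ has the eigenvalues $\rho_j=\langle\tau,w_j\rangle=\sum_m\cos2\theta_{jm}$. Since $\rho_i-\rho_k=\langle w_i-w_k,w_j\rangle$, equation \eqref{J2} says that $(\rho_i-\rho_k)p_{ik}=(\rho_j-\rho_k)p_{jk}$. The two sides add up to $\sum_m\rho_mp_{mk}$, so each of them equals $\beta(e_k)$, where
\[
\beta=\tfrac12\sum_m\rho_m\,d\theta_m .
\]
Together with $h_{123}=0$, this is the tensor equation
\begin{equation}\label{key}
g([P,h_X]Z,Y)=g(X,Y)\beta(Z)-g(X,Z)\beta(Y).
\end{equation}

We take the divergence of \eqref{key} with respect to $X$. Applying \eqref{codazzi} to $e_i$ and summing over $i$ shows that $\sum_m(\nabla_{e_m}h)_{e_m}$ is diagonal, so it commutes with $P$. By \eqref{nablaU},
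\[
\nabla_{e_m}P=\re\big(e_m(\bar\tau)\,U\big)-(h_mN+Nh_m),
\]
and $\sum_m[h_mN+Nh_m,h_m]=[N,\sum_mh_m^2]=0$ by \eqref{ric}. For $Y=e_2$ and $Z=e_3$ we are left with
\begin{equation}\label{div}
\sum_m\langle e_m(\tau),w_2-w_3\rangle\,h_{m23}=d\beta(e_2,e_3).
\end{equation}
Both sides are multiples of
\[
D=\sin2\theta_{12}+\sin2\theta_{23}+\sin2\theta_{31}=-4\sin\theta_{12}\sin\theta_{23}\sin\theta_{31}\neq0 .
\]
Indeed, $e_m(\tau)=2\ii\,\big(p_{1m}(w_1-w_3)+p_{2m}(w_2-w_3)\big)$, so $\langle e_m(\tau),w_2-w_3\rangle=-2Dp_{1m}$. By \eqref{off}, the left hand side of \eqref{div} is
\[
-2D(p_{12}p_{23}+p_{13}p_{32})=-2D\,p_{12}p_{13}.
\]
On the other hand, \eqref{minimal} gives $d\theta_1\wedge d\theta_2=d\theta_2\wedge d\theta_3=d\theta_3\wedge d\theta_1$, whence
\[
d\beta=-\sum_{\ell,m}\sin2\theta_{\ell m}\,d\theta_\ell\wedge d\theta_m=-2D\,d\theta_2\wedge d\theta_3 .
\]
Again by \eqref{off}, the right hand side of \eqref{div} is
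\[
-2D\big((p_{12}+p_{32})(p_{13}+p_{23})-p_{23}p_{32}\big)=-4D\,p_{12}p_{13}.
\]
Thus $p_{12}p_{13}=0$, and the claim follows by permuting the indices.

\emph{Step 2: The remaining case of one variable.} By Lemma \ref{lem:two}, we may assume that $x=p_{21}$ and $y=p_{31}$ have no zeros. Step 1 gives $p_{23}=p_{32}=0$, and then \eqref{off} gives $p_{12}=p_{13}=0$. So $d\theta_2=x\,\omega^1$ and $d\theta_3=y\,\omega^1$, and \eqref{sec} becomes
\begin{equation}\label{three}
c=2\cos^2\theta_{23}+xy=2\cos^2\theta_{12}-2x^2-xy=2\cos^2\theta_{13}-2y^2-xy .
\end{equation}
Moreover, $\omega_1^2=x\cot\theta_{12}\,\omega^2$, $\omega_1^3=y\cot\theta_{13}\,\omega^3$ and $\omega_2^3=0$ by \eqref{hol}. The structure equation $d\omega_2^3=\omega_2^1\wedge\omega_1^3-c\,\omega^2\wedge\omega^3$ therefore yields $c=-xy\cot\theta_{12}\cot\theta_{13}$. At a point where $\cos\theta_{23}\neq0$, comparison with the first expression in \eqref{three} gives
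\[
xy=-2\cos\theta_{23}\sin\theta_{12}\sin\theta_{13}.
\]
At such a point, \eqref{three} now implies
\[
x^2=\cos^2\theta_{12}-\cos^2\theta_{23}-xy=\cos^2\theta_{12}-\cos(\theta_{12}-\theta_{13})\cos(\theta_{12}+\theta_{13})=\sin^2\theta_{13},
\]
and likewise $y^2=\sin^2\theta_{12}$. Comparing the two values of $x^2y^2$, we get $\cos^2\theta_{23}=1/4$.

Hence $\cos^2\theta_{23}\in\{0,1/4\}$ everywhere on $V$. So $\theta_{23}$ is constant and $x=y$. By \eqref{three}, first $x$ and then $\theta_{12}$ is constant. But $e_1(\theta_{12})=-3x\neq0$.
\end{proof}

\subsection{Dimension $n\geq4$}

\begin{proposition}\label{prop:4}
There is no exceptional set if $n\geq4$.
\end{proposition}

\begin{proof}
Let $V$ be as in Lemma \ref{lem:two}. For $j\geq2$ put
\[
u_j=w_j/w_1,\qquad v_j=p_{j1}(u_j-1).
\]
Then \eqref{J2} says that $\langle v_i,u_j\rangle=\langle v_j,u_i\rangle$. Fix a point of $V$. There are at least three distinct unit vectors $u_j$, so two of them, $u_r$ and $u_s$, form a basis of the plane. The real linear map $S$ with $Su_r=v_r$ and $Su_s=v_s$ is symmetric. It satisfies $Su_j=v_j$ for all $j\geq2$, since both sides have the same inner products with $u_r$ and $u_s$. As $v_2$ and $v_3$ are independent, $S$ is invertible. Thus
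\[
Su=\lambda u+\mu\bar u,\qquad \lambda\in\R,\quad\mu\in\C,\qquad \det S=\lambda^2-|\mu|^2\neq0 .
\]

Since $p_{j1}$ is real, we have $v_j+u_j\bar v_j=0$. Substituting $v_j=\lambda u_j+\mu\bar u_j$ and multiplying by $u_j$, we see that $u_2,\ldots,u_n$ are roots of the non-zero polynomial
\[
\bar\mu u^3+\lambda u^2+\lambda u+\mu .
\]
Hence $n=4$ and $\mu\neq0$, and the first two elementary symmetric functions of $u_2,u_3,u_4$ are $\sigma_1=-\lambda/\bar\mu$ and $\sigma_2=\lambda/\bar\mu$. Consequently,
\begin{equation}\label{e2}
\sum_{i<j}w_iw_j=w_1^2(\sigma_1+\sigma_2)=0
\end{equation}
at every point of $V$. Differentiating \eqref{e2} along $e_1$ gives $\sum_{j=1}^4p_{j1}w_j(\tau-w_j)=0$. We subtract $w_1(\tau-w_1)\sum_{j=1}^4p_{j1}=0$ and divide by $w_1^2$ to obtain
\[
0=\sum_{j=2}^4v_j(\sigma_1-u_j)=\sum_{j=2}^4(\lambda u_j+\mu\bar u_j)(\sigma_1-u_j)
=2\lambda\sigma_2+\mu(|\sigma_1|^2-3)=\frac{3\det S}{\bar\mu},
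\]
a contradiction.
\end{proof}

\begin{remark}
A trigonometric form of \eqref{e2} is found, and differentiated, in the proof of \cite[Proposition 5.6]{LMVVW}. It is the expression of the derivative as a multiple of $\det S$ that removes the case distinctions made there.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

By Propositions \ref{prop:2}, \ref{prop:3} and \ref{prop:4}, all $d\theta_j$ vanish on $M_0$. The coefficients of the characteristic polynomial of $U$ are smooth on $M^n$ and have zero differential on this dense set, so they are constant. Thus the angle functions are constant, $M_0=M^n$ and $h_{iik}=0$ for all $i,k$. By Proposition \ref{prop:iso} and Theorem \ref{cartan}, it remains to determine $n$, $c$ and the number of distinct $w_j$.

If two of the $w_j$ coincide, then all of them do and $c=2$, by Lemma \ref{lem:reduction}(i). This is case (i). From now on, let the $w_j$ be mutually different.

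If $h\equiv0$, then all $\omega_j^k$ vanish by \eqref{frame}, so $c=0$. Then \eqref{sec} gives $w_i=-w_j$ whenever $i\neq j$, which forces $n=2$. This is case (ii).

Otherwise, Lemma \ref{lem:reduction}(ii) applies at some point. So $n=3$, and we can number the angles so that $\theta_{12}=\theta_{23}=\theta_{31}=\pi/3$ modulo $\pi$. By \eqref{sec}, $c=\frac12-h_{123}^2$, so $h_{123}$ is locally constant. Put $\eta=h_{123}/\sqrt3$. By \eqref{frame}, $\nabla_{e_i}e_i=0$ and $\nabla_{e_i}e_j=-\nabla_{e_j}e_i=\eta\,e_k$ for every cyclic permutation $(i,j,k)$ of $(1,2,3)$. Hence
\[
R(e_1,e_2)e_2=-\eta\nabla_{e_2}e_3-2\eta\nabla_{e_3}e_2=\eta^2e_1 .
\]
So $c=\eta^2$ and $c=\frac12-3\eta^2$, that is, $c=1/8$. This is case (iii). \qed

\begin{thebibliography}{99}

\bibitem{C1}
\'E.~Cartan, \emph{Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante}, Ann. Mat. Pura Appl. \textbf{17} (1938), 177--191.

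\bibitem{C2}
\'E.~Cartan, \emph{Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. \textbf{45} (1939), 335--367.

\bibitem{CU}
I.~Castro and F.~Urbano, \emph{Minimal Lagrangian surfaces in $\mathbb S^2\times\mathbb S^2$}, Comm. Anal. Geom. \textbf{15} (2007), 217--248. Theorem numbers refer to arXiv:math/0601637.

\bibitem{Cecil}
T.~E.~Cecil, \emph{Isoparametric and Dupin hypersurfaces}, SIGMA \textbf{4} (2008), Paper 062.

\bibitem{Ejiri}
N.~Ejiri, \emph{Totally real minimal immersions of $n$-dimensional real space forms into $n$-dimensional complex space forms}, Proc. Amer. Math. Soc. \textbf{84} (1982), 243--246.

\bibitem{LMVVW}
H.~Li, H.~Ma, J.~Van der Veken, L.~Vrancken and X.~Wang, \emph{Minimal Lagrangian submanifolds of the complex hyperquadric}, Sci. China Math. \textbf{63} (2020). Theorem numbers refer to arXiv:1812.07888.

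\bibitem{LVWY}
H.~Li, L.~Vrancken, X.~Wang and Z.~Yao, \emph{Hypersurfaces of $\mathbb S^2\times\mathbb S^2$ with constant sectional curvature}, arXiv:2302.00466.

\bibitem{MO}
H.~Ma and Y.~Ohnita, \emph{On Lagrangian submanifolds in complex hyperquadrics and isoparametric hypersurfaces in spheres}, Math. Z. \textbf{261} (2009), 749--785.

\bibitem{Palmer}
B.~Palmer, \emph{Hamiltonian minimality and Hamiltonian stability of Gauss maps}, Differential Geom. Appl. \textbf{7} (1997), 51--58.

\bibitem{Reckziegel}
H.~Reckziegel, \emph{Horizontal lifts of isometric immersions into the bundle space of a pseudo-Riemannian submersion}, Lecture Notes in Math., vol.~1156, Springer, Berlin, 1985, pp.~264--279.

\bibitem{VW1}
J.~Van der Veken and A.~Wijffels, \emph{Lagrangian submanifolds of the complex quadric as Gauss maps of hypersurfaces of spheres}, arXiv:1908.05468.

\bibitem{VW2}
J.~Van der Veken and A.~Wijffels, \emph{Lagrangian submanifolds of the complex hyperbolic quadric}, arXiv:2002.10314.

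\end{thebibliography}

\end{document}
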